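\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sol}{\mathfrak{S}}
\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\fin}{\operatorname{\mathbf{fin}}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eqi}{\;\leftrightarrow\;}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\ZF}{\mathbf{ZF}}
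\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\ADC}{\mathbf{ADC}}
\newcommand{\SPOT}{\mathbf{SPOT}}
\newcommand{\SCOT}{\mathbf{SCOT}}
\newcommand{\SCOTI}{\mathbf{SCOTI}}
\newcommand{\SCOTS}{\mathbf{SCOTS}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\SN}{\mathbf{SN}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\DC}{\mathbf{DC}}

\begin{document}

\title[Standardization, Independence and Choice]{Standardization, Independence and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Standardization Principle of Nonstandard Analysis yields nonprincipal ultrafilters over $\bbN$. We determine which of its instances for $\in$--formulas do so. In the presence of Idealization, Standardization for a family with an independent subfamily indexed by the continuum yields such an ultrafilter. Standardization for all other families at once is consistent with the Lebesgue measurability of all sets of reals, relative to an inaccessible cardinal. For families of finite Vapnik--Chervonenkis dimension it is conservative over $\ZF+\ADC$ (the Axiom of Dependent Choice). Both positive results also hold for Hrbacek's multi-level theory $\SCOTS$.

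The same boundary governs the classical extension theorems. In Solovay's model, the Ultrafilter Theorem holds for a Boolean algebra iff it has no independent subset of the size of the continuum, and the Hahn--Banach Theorem holds for a Banach space iff it does not contain $\ell_1(\bbR)$. In $\ZF+\ADC$ alone we prove the existence of complete types for all countable NIP theories, and the Hahn--Banach Theorem for all Banach spaces that do not contain $\ell_1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The usual objection to nonstandard methods on the grounds of the Axiom of Choice ($\AC$) rests on one example. If $\nu$ is an unlimited natural number, then Standardization applied to the formula ``$\nu\in A$'' produces a nonprincipal ultrafilter over $\bbN$, and with it a nonmeasurable set.

Hrbacek and Katz~\cite{HK} answer this objection by weakening Standardization. Their theories $\SPOT$ and $\SCOT$ are conservative over $\ZF$ and $\ZF+\ADC$, respectively. Hrbacek~\cite{H} adds many levels of standardness to $\SCOT$ and shows that the resulting theory $\SCOTS$ is still conservative over $\ZF+\ADC$. When nonstandard parameters are present, these theories postulate Standardization over countable sets only. But the nonstandard proofs of compactness and extension theorems standardize over uncountable sets. This leaves a basic question.

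\medskip
\emph{Which instances of Standardization really depend on ultrafilters?}
\medskip

We answer it for $\in$--formulas with arbitrary parameters. What matters in the example above is that $\cP(\bbN)$ contains an independent family indexed by the continuum. Given Idealization, every instance of Standardization with this feature yields a nonprincipal ultrafilter over $\bbN$. All the remaining instances together do not even yield a nonmeasurable set (Theorem~\ref{boundary}). If the sizes of independent subfamilies have a finite bound, Standardization is conservative over $\ZF+\ADC$ (Theorem~\ref{conservative}).

The proofs depend on two theorems about the extension of filters (Theorems~\ref{dependent} and~\ref{dichotomy}). These theorems, and a linear counterpart, also apply to traditional mathematics.

\medskip
\emph{In Solovay's model:}
\begin{itemize}
\item All filters of a Boolean algebra extend to ultrafilters iff the algebra has no independent family indexed by $\bbR$.
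\item A Banach space satisfies the Hahn--Banach Theorem iff it contains no isomorphic copy of $\ell_1(\bbR)$.
\end{itemize}

\emph{In $\ZF+\ADC$:}
\begin{itemize}
\item Every partial type over a model of a countable NIP theory extends to a complete type. If there is no nonprincipal ultrafilter over $\bbN$, this property characterizes NIP.
\item The Hahn--Banach Theorem holds for every Banach space that contains no isomorphic copy of $\ell_1$.
\end{itemize}

Earlier choiceless versions of the Hahn--Banach Theorem cover separable spaces, Hilbert spaces and the spaces $c_0(I)$ (see Fossy and Morillon~\cite{FM}), uniformly smooth spaces (Albius and Morillon~\cite{AM}) and, under $\ADC$, Banach spaces with a G\^ateaux differentiable norm (Dodu and Morillon~\cite{DoM}). Delhomm\'e and Morillon~\cite{DeM} and Morillon~\cite{M1,M2} derive compactness theorems from weak choice, in particular for balls of uniformly convex spaces and for closed subsets of $[0,1]^I$ contained in $c_0(I)$. Kowalczyk and Zapletal~\cite{KZ} study which instances of the Prime Ideal Theorem can be added to Solovay's model by balanced forcing; our concern is with those that already hold there. In $\ZFC$, the role of large independent families is familiar from the work of Shapirovskii~\cite{Sha} and Talagrand~\cite{T}.

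Section~\ref{standardization} formulates the nonstandard principles and the main results about them. The theorems on filters are proved in Sections~\ref{secdep} and~\ref{secsol}. Sections~\ref{types} and~\ref{hahnbanach} deal with prime ideals, types and linear functionals. The models for the nonstandard theories are constructed in Section~\ref{conservativity}.


\section{Standardization and independence}\label{standardization}

We follow the notation of~\cite{H}. The theory $\SPOT$ consists of $\ZF$, Transfer, Nontriviality and Standard Part. The theory $\SCOT$ can be axiomatized by $\ZF$, Transfer, Nontriviality and the following three schemata, in which $\Phi$ is an $\st$--$\in$--formula.

\medskip
$\SN$ \quad If $\Phi(v)$ has standard parameters, then
$$\forall^{\st}A\,\exists^{\st}S\,\forall^{\st}x\;(x\in S\eqi x\in A\wedge\Phi(x)).$$

$\SC$ \quad The same for $A=\bbN$, with arbitrary parameters in $\Phi$.

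\medskip
$\DC$ \quad If $\Phi(u,v)$ has arbitrary parameters and $\forall x\,\exists y\,\Phi(x,y)$, then every set is the initial term of a sequence $\la b_n\mid n\in\bbN\ra$ such that $\forall^{\st}n\in\bbN\;\Phi(b_n,b_{n+1})$.

\medskip
Standard Part and Standardization over standard finite sets follow from $\SC$. We write $\SCOTI$ for $\SCOT$ together with Boundedness, $\forall x\,\exists^{\st}y\,(x\in y)$, and the next schema.

\medskip
$\BI$ (Bounded Idealization) If $\phi$ is an $\in$--formula with arbitrary parameters and $A$ is standard, then
$$\forall^{\st\fin}a\subseteq A\;\exists y\;\forall z\in a\;\phi(z,y)\eqi\exists y\;\forall^{\st}z\in A\;\phi(z,y).$$

For the multi-level theory $\SCOTS$ we need only the model constructed in~\cite{H}, which is recalled in Subsection~\ref{levels}.

\medskip
A \emph{family on $X$} is a set $\cH$ of functions from a nonempty set $X$ to $[-1,1]$. Subsets of $X$ are identified with their characteristic functions. For a standard family $\cH$ on a standard set $X$ we consider the following principle.

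\medskip
$\Sh(\cH)$ (Shadows)
$$\forall x\in X\;\exists^{\st}\sigma:\cH\to[-1,1]\;\;\forall^{\st}h\in\cH\;\;\bigl(h(x)\simeq\sigma(h)\bigr).$$

Suppose that $\cH$ consists of the sets $\{x\in X\mid\phi(x,y)\}$ for $y\in A$, where $\phi$ is an $\in$--formula and $X,A$ are standard. Then $\Sh(\cH)$ is equivalent to
$$\forall x\in X\;\exists^{\st}S\;\forall^{\st}y\;\bigl(y\in S\eqi y\in A\wedge\phi(x,y)\bigr).$$
Under Boundedness, these statements cover all instances of Standardization for $\in$--formulas with arbitrary parameters.

All filters in this paper are proper. A subset of $X$ is \emph{$\cF$-positive} if it meets every member of the filter $\cF$. The letters $r<s$ denote rational numbers. When they are fixed, we write
$$h^0=\{x\in X\mid h(x)\le r\},\qquad h^1=\{x\in X\mid h(x)\ge s\}.$$

\begin{defn}
Let $\cF$ be a filter over $X$. A system $\la h_j\mid j\in J\ra$ is \emph{$(r,s)$-independent modulo $\cF$} if $\bigcap_{j\in u}h_j^{\tau(j)}$ is $\cF$-positive for every finite $u\subseteq J$ and every $\tau:u\to2$. Modulo $\cF$, a family $\cH$ is
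\begin{itemize}
\item \emph{narrow} if for no $r<s$ does it contain an $(r,s)$-independent system indexed by $2^\om$;
\item \emph{dependent} if for all $r<s$ there is $d\in\om$ such that it contains no $(r,s)$-independent system of length $d$;
\item \emph{$\sigma$-dependent} if it is a countable union of dependent families.
\end{itemize}
If no filter is mentioned, then $\cF=\{X\}$.
\end{defn}

A family of sets is dependent iff it has finite Vapnik--Chervonenkis dimension, that is, iff its incidence matrix omits some finite pattern (see Simon~\cite{S1}). No restriction on the size of $X$ or $\cH$ is involved.

\begin{thm}\label{boundary}\hfill
\begin{enumerate}
\item $\SPOT+\BI$ proves: If $\Sh(\cH)$ holds for some standard family $\cH$ that is not narrow, then there is a nonprincipal ultrafilter over $\bbN$.
\item Suppose that $\ZFC$ is consistent with an inaccessible cardinal. Then each of $\SCOTI$ and $\SCOTS$ is consistent with the statement: $\Sh(\cH)$ holds for every standard narrow family $\cH$, and all sets of reals are Lebesgue measurable and have the Baire property.
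\end{enumerate}
\end{thm}

\begin{thm}\label{conservative}
If the axiom ``$\Sh(\cH)$ holds for every standard $\sigma$-dependent family $\cH$'' is added to $\SCOTI$ or to $\SCOTS$, the result is a conservative extension of $\ZF+\ADC$.
\end{thm}

We prove Theorem~\ref{boundary}(1) now. The other proofs are completed in Section~\ref{conservativity}.

A function $h$ \emph{$(r,s)$-splits} a filter $\cG$ if both $h^0$ and $h^1$ are $\cG$-positive. Comparison of its lower and upper limits shows that $h$ converges along $\cG$ iff it does not $(r,s)$-split $\cG$ for any $r<s$. We say that $\cH$ converges along $\cG$ if each of its members does.

Let $e(x)=\la h(x)\mid h\in\cH\ra$, and let $K(\cH)$ be the closure of $e[X]$ in the product space $[-1,1]^{\cH}$.

\begin{defn}
A family $\cH$ on $X$ has the \emph{limit property} if every filter over $X$ extends to a filter along which $\cH$ converges. It has the \emph{sequential limit property} if every sequence in $K(\cH)$ has a convergent subsequence.
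\end{defn}

The coordinate functions form a family $\overline{\cH}$ on $K(\cH)$. A system that is $(r,s)$-independent on $K(\cH)$ is $(r',s')$-independent on $X$ whenever $r<r'<s'<s$. So $\overline{\cH}$ is narrow, or $\sigma$-dependent, if $\cH$ is.

\begin{prop}$(\ZF)$\label{wide}
If a family has the limit property and is not narrow, then there is a nonprincipal ultrafilter over $\om$.
\end{prop}

\begin{proof}
Let $\la h_A\mid A\subseteq\om\ra$ be $(r,s)$-independent. For finite $\cA\subseteq\cP(\om)$ and $m\in\om$ put
\begin{equation}\label{zam}
Z(\cA,m)=\bigcup_{n\ge m}\;\bigcap_{A\in\cA}h_A^{1_A(n)}.
\end{equation}
These sets are nonempty and downward directed. Let $\cG$ be a filter that contains them and along which every $h_A$ converges. Then $h_A^0\cup h_A^1\in\cG$, so $h_A^{i(A)}\in\cG$ for exactly one $i(A)<2$.

As $Z(\cA,m)$ meets $\bigcap_{A\in\cA}h_A^{i(A)}$, there is $n\ge m$ with $1_A(n)=i(A)$ for all $A\in\cA$. This holds for all $\cA$ and $m$, hence $\{A\mid i(A)=1\}$ is a nonprincipal ultrafilter.
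\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}(1)]
It suffices to derive the limit property from $\Sh(\cH)$. By Transfer we need to consider only standard filters $\cF$. Idealization gives a point $x$ that lies in all standard members of $\cF$. Let $\sigma$ be its shadow. For standard finite $u\subseteq\cH$ and standard $\ep>0$, the set
$$\{z\in X\mid \forall h\in u\;|h(z)-\sigma(h)|<\ep\}$$
contains $x$, so it meets every standard member of $\cF$. By Transfer, all sets of this form are $\cF$-positive. Together with $\cF$ they generate a filter along which $\cH$ converges.
\end{proof}


\section{Dependent families in $\ZF+\ADC$}\label{secdep}

Throughout this section we assume $\ZF+\ADC$.

\begin{thm}\label{dependent}
If $\cH$ is $\sigma$-dependent modulo $\cF$, then $\cF$ extends to a filter along which $\cH$ converges.
\end{thm}

We cannot deal with the members of $\cH$ one at a time. Instead we construct a sequence of filters, each function splitting only finitely many of them at any given $r<s$, and then pass to the limit of a subsequence.

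Write $\cH=\bigcup_k\cH_k$ with each $\cH_k$ dependent modulo $\cF$. For a triple $(k,r,s)$ let $d=d(k,r,s)$ be the least number such that $\cH_k$ has no $(r,s)$-independent system of length $d$ modulo $\cF$.

\begin{lem}\label{splitting}
There are filters $\cG_n\supseteq\cF$, $n\in\om$, such that for all $k$ and $r<s$, every $h\in\cH_k$ $(r,s)$-splits fewer than $2^{d(k,r,s)}$ of them.
\end{lem}

\begin{proof}
Fix $(k,r,s)$. We claim that any filters $\cF_\rho\supseteq\cF$, indexed by $\rho\in 2^d$, have extensions $\cF'_\rho$ such that no $h\in\cH_k$ $(r,s)$-splits every $\cF'_\rho$.

Suppose not. Choose $h_0\in\cH_k$ that splits every $\cF_\rho$, and adjoin $h_0^{\rho(0)}$ to $\cF_\rho$. Choose $h_1\in\cH_k$ that splits all the resulting filters, and adjoin $h_1^{\rho(1)}$ to the one with index $\rho$. After $d$ steps the filter with index $\rho$ contains $\bigcap_{i<d}h_i^{\rho(i)}$. So $h_0,\ldots,h_{d-1}$ are independent modulo $\cF$, a contradiction.

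Now start with $\om$ copies of $\cF$. Enumerate all $(k,r,s,u)$ where $u\subseteq\om$ has $2^{d(k,r,s)}$ elements. Using $\ADC$, apply the claim for each of them in turn to the current filters with indices in $u$. Let $\cG_n$ be the union of the increasing sequence of filters obtained at index $n$. A function that does not split a filter does not split its extensions, so the $\cG_n$ are as required.
\end{proof}

The next lemma is the familiar Ramsey argument against alternation (compare Rosenthal~\cite{R} and Simon~\cite{S2}), with filters in place of points.

\begin{lem}\label{alternation}
For any filters $\cG_n\supseteq\cF$, $n\in\om$, there is an infinite $A\subseteq\om$ such that, for all $h\in\cH$ and $r<s$, one of the sets $\{n\in A\mid h^i\in\cG_n\}$, $i<2$, is finite.
\end{lem}

\begin{proof}
We use the following observation, in which positions are counted from $0$.
\begin{itemize}
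\item[$(*)$] Let $m_0<m_1<\cdots$ and let $\tau$ be a finite or infinite binary sequence. Select $m_{3j+1},m_{3j+2}$ if $\tau(j)=0$, and $m_{3j},m_{3j+1}$ if $\tau(j)=1$. In the selected subsequence the position of $m_{3j+1}$ has parity $\tau(j)$.
\end{itemize}

Fix $(k,r,s)$ and let $N=2^d$. Call $n_0<\cdots<n_{2N-1}$ \emph{alternating} if some $h\in\cH_k$ satisfies $h^{i\bmod2}\in\cG_{n_i}$ for all $i<2N$.

Suppose that all $2N$-tuples from an infinite set $\{m_0<m_1<\cdots\}$ are alternating. By $(*)$, for every $\tau:N\to2$ there is $h\in\cH_k$ with $h^{\tau(j)}\in\cG_{m_{3j+1}}$ for all $j<N$. List the binary sequences of length $d$ as $\rho_j$, $j<N$, and take such a function $h_i$ for the pattern $\tau(j)=\rho_j(i)$. Then $\bigcap_{i<d}h_i^{\rho_j(i)}\in\cG_{m_{3j+1}}$ for each $j$, contrary to the choice of $d$.

By Ramsey's Theorem, every infinite set therefore has an infinite subset without alternating tuples. Choose a decreasing sequence of such sets, one for each $(k,r,s)$, and let $A$ be an infinite set almost contained in all of them.
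\end{proof}

\begin{proof}[Proof of Theorem~\ref{dependent}]
Take the $\cG_n$ from Lemma~\ref{splitting} and then $A$ from Lemma~\ref{alternation}. Let
$$\cG=\{Y\subseteq X\mid Y\in\cG_n\text{ for all but finitely many }n\in A\}.$$
This is a filter extending $\cF$. Suppose that $h\in\cH$ $(r_0,s_0)$-splits $\cG$, and choose $r_0<r<s<s_0$.

The set $\{h\le r_0\}$ is $\cG_n$-positive for infinitely many $n\in A$. For all but finitely many of these $n$, the function $h$ does not $(r_0,r)$-split $\cG_n$, and so $\{h\le r\}\in\cG_n$. In the same way, $\{h\ge s\}\in\cG_n$ for infinitely many $n\in A$. This contradicts the choice of $A$.
\end{proof}

\begin{cor}\label{cordep}
Every $\sigma$-dependent family has the limit property and the sequential limit property.
\end{cor}

\begin{proof}
A $\sigma$-dependent family is $\sigma$-dependent modulo every filter, which gives the first assertion. For the second, apply Lemma~\ref{alternation} to $\overline{\cH}$ and the principal filters at the terms of the given sequence.
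\end{proof}


\section{Narrow families in Solovay's model}\label{secsol}

Let $\kappa$ be inaccessible in $L$ and let $G$ be generic over $L$ for the L\'evy collapse that makes $\kappa$ equal to $\om_1$. \emph{Solovay's model} $\Sol$ consists of the sets that are, in $L[G]$, hereditarily definable from ordinals and reals.

For infinite $\lambda<\kappa$ let $\bbC_\lambda$ be the forcing notion $\lambda^{<\om}$. We identify its generic filters with elements of $\lambda^\om$. The following facts are due to Solovay~\cite{So} (see also Jech~\cite[Chapter 26]{J}), except for the Ramsey property, which is due to Mathias~\cite{Ma}. They are stated in $L[G]$.

\begin{enumerate}
\item[(S1)] If $a$ is a real and $\lambda<\kappa$, then $\cP(\lambda)\cap L[a]$ is countable.
\item[(S2)] If $a,b$ are reals, then $b\in L[a][g]$ for some $\lambda<\kappa$ and some $g$ that is $\bbC_\lambda$-generic over $L[a]$.
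\item[(S3)] For each formula $\phi$ there is a formula $\phi^*$ such that, for all reals $b$ and all $z\in L[b]$, $\phi(z)$ holds iff $L[b]\vDash\phi^*(z)$.
\item[(S4)] $\Sol$ satisfies $\ZF+\ADC$. In $\Sol$ all sets of reals are Lebesgue measurable and have the Baire property, and all subsets of $[\om]^\om$ have the Ramsey property. In particular, $\Sol$ has no nonprincipal ultrafilter over $\om$.
\end{enumerate}

An extension of $L[a]$ by $\bbC_\lambda$, or by a finite power of it, has the form $L[b]$ for a real $b$. We say that a condition \emph{secures} $\phi$ if it forces $\phi^*$ over $L[a]$. By (S3), a statement with parameters in such an extension is true in $L[G]$ iff some condition in the generic filter secures it.

\begin{thm}\label{dichotomy}
The following holds in $\Sol$. If $\cH$ is narrow modulo $\cF$, then $\cF$ extends to a filter along which $\cH$ converges.
\end{thm}

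We show that a filter that is maximal among definable filters already works. Otherwise we obtain a perfect set of mutually generic objects, in the manner of Solovay's proof of the perfect set property, and maximality makes them independent.

\begin{proof}
We argue in $L[G]$. Choose a real $a$ such that $X$, $\cH$ and $\cF$ belong to $\OD(a)$, the class of sets definable from $a$ and ordinals.

Go through the $\OD(a)$ subsets of $\cP(X)\cap\Sol$ in their canonical well-ordering. Starting with $\cF$, adjoin all members of the current subset whenever this preserves the finite intersection property. Let $\cG$ be the filter in $\cP(X)\cap\Sol$ generated at the end. Then $\cG\in\OD(a)$, so $\cG\in\Sol$. Moreover:
\begin{itemize}
\item[(M)] If $\cA\subseteq\cP(X)\cap\Sol$ is in $\OD(a)$ and $\cG\cup\cA$ has the finite intersection property, then $\cA\subseteq\cG$.
\end{itemize}

Suppose that some $h\in\cH$ $(r,s)$-splits $\cG$. We show that $\cH$ is not narrow modulo $\cF$.

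By (S2), $h$ is definable from $a$, ordinals and some $g_0$ that is $\bbC_\lambda$-generic over $L[a]$. Some $p\subset g_0$ secures that this definition yields a member of $\cH$ that $(r,s)$-splits $\cG$. Let $\Gamma$ be the set of all $g\supset p$ that are $\bbC_\lambda$-generic over $L[a]$. We obtain an $\OD(a)$ map $g\mapsto h_g$ from $\Gamma$ to $\cH$ such that every $h_g$ $(r,s)$-splits $\cG$.

\medskip
\emph{Claim 1. Let $q\supseteq p$ be a condition, $i<2$, and $b$ a real with $a\in L[b]$. There are finitely many $g_1,\ldots,g_m\supset q$, each of them generic over $L[b]$, such that $h^i_{g_1}\cup\cdots\cup h^i_{g_m}\in\cG$.}
\medskip

The collection $\{X\setminus h_g^i\mid g\in\Gamma,\ q\subset g\}$ is in $\OD(a)$. It is nonempty by (S1), and none of its members belongs to $\cG$. By (M) there are $g_1,\ldots,g_m\in\Gamma$ extending $q$ with $\bigcup_jh^i_{g_j}\in\cG$. It remains to make them generic over $L[b]$.

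By (S2) they lie in a $\bbC_\mu$-generic extension of $L[a]$ for some $\mu<\kappa$. Take names $\dot g_j\in L[a]$ for them. Let $t\in\bbC_\mu$ force that each $\dot g_j$ is generic over $L[a]$ and extends $q$, and secure $\bigcup_jh^i_{\dot g_j}\in\cG$. Let $k\supset t$ be $\bbC_\mu$-generic over $L[b]$. We check that the value of each $\dot g_j$ under $k$ is generic over $L[b]$.

Let $D\in L[b]$ be dense in $\bbC_\lambda$ and let $t'\supseteq t$. The set
$$O=\{v\in\bbC_\lambda\mid t'\Vdash v\not\subset\dot g_j\},$$
where forcing is over $L[a]$, belongs to $L[a]$. The condition $t'$ forces that the generic $\dot g_j$ avoids $O$, so $O$ is not dense. Choose $v_0$ with no extension in $O$, and then $v\supseteq v_0$ in $D$. As $v\notin O$, some $t''\supseteq t'$ forces $v\subset\dot g_j$. Thus the set
$$\{t''\mid\exists v\in D\;(t''\Vdash v\subset\dot g_j)\}\in L[b]$$
is dense below $t$, and $k$ meets it. This proves Claim 1.

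\medskip
\emph{Claim 2. If $\la g_1,\ldots,g_n\ra\in\Gamma^n$ is $\bbC_\lambda^n$-generic over $L[a]$, then $h_{g_1},\ldots,h_{g_n}$ are $(r,s)$-independent modulo $\cG$.}
\medskip

Fix a pattern $\tau$ and conditions $q_1,\ldots,q_n\supseteq p$. We choose $g'_1,\ldots,g'_n$ in succession, so that $g'_j\supset q_j$ is generic over $L[a][g'_1,\ldots,g'_{j-1}]$ and
$$Z_j=\bigcap_{l\le j}h_{g'_l}^{\tau(l)}$$
is $\cG$-positive; here $Z_0=X$. At step $j$, Claim 1 provides finitely many suitable generics $g$ whose sets $h_g^{\tau(j)}$ have union in $\cG$. One of these sets has $\cG$-positive intersection with $Z_{j-1}$, and we let $g'_j$ be the corresponding generic.

By the Product Lemma, $\la g'_1,\ldots,g'_n\ra$ is generic over $L[a]$. Hence some extension of $\la q_1,\ldots,q_n\ra$ secures that the intersection with pattern $\tau$ is $\cG$-positive. The conditions that secure this form a set in $L[a]$, and we have shown it to be dense below $\la p,\ldots,p\ra$. Claim 2 follows.

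\medskip
By (S1), $L[a]$ contains only countably many dense subsets of the posets $\bbC_\lambda^n$. The usual construction of a binary tree of conditions below $p$ therefore gives $\la g_t\mid t\in2^\om\ra$ such that $\la g_{t_1},\ldots,g_{t_n}\ra$ is generic over $L[a]$ whenever $t_1,\ldots,t_n$ are distinct. Since $\lambda$ is countable, the tree is coded by a real. So the system $\la h_{g_t}\mid t\in2^\om\ra$ belongs to $\Sol$. By Claim 2 it is $(r,s)$-independent modulo $\cG$, and hence modulo $\cF$.
\end{proof}

\begin{cor}\label{corsol}
In $\Sol$, a family has the limit property iff it is narrow. Every narrow family has the sequential limit property.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{dichotomy}, Proposition~\ref{wide} and (S4).

Work in $\Sol$. Let $\cH$ be narrow and let $\la y_n\mid n\in\om\ra$ be a sequence in $K(\cH)$. Let $P_{r,s}$ consist of the infinite sets $\{n_0<n_1<\cdots\}$ for which some $h\in\overline{\cH}$ satisfies $y_{n_i}\in h^{i\bmod2}$ for all $i$.

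Suppose that all infinite subsets of $\{m_0<m_1<\cdots\}$ are in $P_{r,s}$, and put $z_j=y_{m_{3j+1}}$. By $(*)$, for each $S\subseteq\om$ there is $h\in\overline{\cH}$ with $z_j\in h^{1_S(j)}$ for all $j$. In particular, the $z_j$ are distinct. Since $\overline{\cH}$ is narrow, it converges along some filter $\cG$ containing all tails of this sequence. Then $\{S\mid\{z_j\mid j\in S\}\in\cG\}$ is a nonprincipal ultrafilter over $\om$, which is impossible.

By the Ramsey property, every infinite set thus has an infinite subset with no subset in $P_{r,s}$. Diagonalization over all $r<s$ gives a subsequence of $\la y_n\ra$ along which every coordinate converges.
\end{proof}


\section{Prime ideals and types}\label{types}

We say that a Boolean algebra \emph{satisfies the Ultrafilter Theorem} if each of its filters extends to an ultrafilter.

\begin{thm}\label{boolean}\hfill
\begin{enumerate}
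\item In $\Sol$, a Boolean algebra satisfies the Ultrafilter Theorem iff it has no independent system indexed by $2^\om$.
\item $(\ZF+\ADC)$ Let a Boolean algebra be generated by $\bigcup_{k\in\om}W_k$, where for each $k$ the sizes of independent subsets of $W_k$ have a finite bound. Then it satisfies the Ultrafilter Theorem.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be a filter in the algebra $B$. Put $X=2^B$ and $h_b(x)=x(b)$. For a finite subalgebra $C$, let $Z_C$ be the set of those $x$ for which $x\uhr C$ is a homomorphism with value $1$ on $F\cap C$. The sets $Z_C$ generate a filter $\cF$.

If functions $h_b$ are independent modulo $\cF$, then the corresponding elements $b$ are independent in $B$. Suppose that $\cG\supseteq\cF$ and that $h_b$ converges along $\cG$ for all $b$ in a generating set. Then every $h_b$ converges, and $\{b\mid\lim_{\cG}h_b=1\}$ is an ultrafilter extending $F$. So (2) follows from Theorem~\ref{dependent}, and the ``if'' part of (1) from Theorem~\ref{dichotomy}.

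For the converse, note that the union in~\eqref{zam} has only finitely many distinct terms. The proof of Proposition~\ref{wide} therefore applies in any Boolean algebra.
\end{proof}

A complete theory $T$ is \emph{NIP} if for every formula $\phi(\bar x,\bar y)$ there is $d$ such that no $d$ instances $\phi(\bar x,\bar b)$ define independent sets in a model of $T$. Examples are all stable theories, all o-minimal theories, and the theories of the $p$-adic fields; see~\cite{S1}. A \emph{partial type} over a model $M$ is a set of formulas with parameters from $M$, in a fixed finite tuple of variables, that is finitely satisfiable in $M$.

\begin{thm}$(\ZF+\ADC)$\label{nip}
Let $T$ be a complete theory in a countable language.
\begin{enumerate}
\item If $T$ is NIP, then every partial type over a model $M$ of $T$ extends to a complete type over $M$. If $T$ also has definable Skolem functions, the type is realized in an elementary extension of $M$.
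\item If $T$ is not NIP and all partial types over models of $T$ extend to complete types, then there is a nonprincipal ultrafilter over $\om$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The definable subsets of $M^n$ form a $\sigma$-dependent family. By Theorem~\ref{dependent}, the filter generated by the partial type has an extension $\cG$ that contains each definable set or its complement. This gives a complete type.

Take the definable functions from $M^n$ to $M$ modulo $\cG$. If $T$ has definable Skolem functions, the usual induction proves \L o\'s's Theorem for this structure, since all the sets that arise are definable. It is thus an elementary extension of $M$, and the coordinate functions realize the type.

(2) Let $\phi$ witness that $T$ is not NIP, and add Skolem functions to $T$. Compactness for countable languages and Ramsey's Theorem give a countable model with an indiscernible sequence $\la\bar b_n\mid n\in\om\ra$ for which the formulas $\phi(\bar x,\bar b_n)$ are independent. Form the corresponding Ehrenfeucht--Mostowski model over $2^\om$ with the lexicographic order. This is a term model, and its construction needs no choice. Its algebra of definable sets has an independent system indexed by $2^\om$, so the argument of Proposition~\ref{wide} applies.
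\end{proof}


\section{The Hahn--Banach Theorem}\label{hahnbanach}

All normed spaces are real. A normed space $E$ \emph{satisfies the Hahn--Banach Theorem} if, for every continuous sublinear $p:E\to\bbR$, each linear functional $f_0\le p$ on a subspace $E_0$ extends to a linear functional $f\le p$ on $E$. This is the continuous Hahn--Banach property of~\cite{DoM,M2}.

A bounded system $\la x_j\mid j\in J\ra$ is an \emph{$\ell_1$-system} if there is $\theta>0$ such that
\begin{equation}\label{lone}
\Bigl\|\sum_j\lambda_jx_j\Bigr\|\ge\theta\sum_j|\lambda_j|
\end{equation}
for all finitely supported scalars $\lambda_j$. A Banach space has such a system iff it contains an isomorphic copy of $\ell_1(J)$.

\begin{thm}\label{hbsol}
In $\Sol$, the following are equivalent for a Banach space $E$.
\begin{enumerate}
\item $E$ contains no isomorphic copy of $\ell_1(\bbR)$.
\item $E$ satisfies the Hahn--Banach Theorem.
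\item Every bounded linear functional on a subspace of $E$ has a bounded linear extension to $E$.
\end{enumerate}
If these hold, the closed unit ball of $E^*$ is weak$^*$ compact.
\end{thm}

\begin{proof}
Let $B$ be the closed unit ball of $E$. Put $X=[-1,1]^B$ and $\cH=\{h_x\mid x\in B\}$, where $h_x(f)=f(x)$. For a finite-dimensional subspace $F$, let $Z_F$ be the set of those $f\in X$ that agree on $F\cap B$ with a linear functional on $F$. These sets generate a filter $\cF_0$.

Suppose that $\la h_{x_j}\ra$ is $(r,s)$-independent modulo $\cF_0$, and let finitely many scalars $\lambda_j$ be given. On the span of the corresponding $x_j$ there are functionals $f,f'$ of norm at most $1$ that realize the pattern of signs of the $\lambda_j$ and the opposite pattern, respectively. Then
$$(f-f')\Bigl(\sum\lambda_jx_j\Bigr)\ge(s-r)\sum|\lambda_j|,$$
so~\eqref{lone} holds with $\theta=(s-r)/2$.

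Assume (1). Then $\cH$ is narrow modulo $\cF_0$. By Theorem~\ref{dichotomy}, every filter extending $\cF_0$ has a cluster point in $X$. The unit ball of $E^*$ is a closed subset of $X$ contained in every $Z_F$, so it is compact.

To obtain (2), scale $p$ and $f_0$ so that $p(x)\le\|x\|$. Let $Z'_F$ be the part of $Z_F$ where the functional is dominated by $p$ and agrees with $f_0$ on $F\cap E_0$. These sets are closed and downward directed. They are nonempty by the finite-dimensional Hahn--Banach Theorem. A cluster point of the filter that they generate lies in all of them, and it determines the required functional.

Clearly (2) implies (3). Suppose that (3) holds and that $\la x_A\mid A\subseteq\om\ra$ is an $\ell_1$-system. The linear map $T$ given by $Tx_A=1_A$ is bounded from the span of this system to $\ell_\infty$. On the subspace of those $x$ for which $Tx$ converges, $x\mapsto\lim Tx$ is a bounded functional. Extend it to $f\in E^*$ and put $\mu(A)=f(x_A)$.

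Then $\mu$ is finitely additive, vanishes on finite sets, and $\mu(\om)=1$. By the Baire property and the topological zero-one law, $\mu$ has a constant value $c$ on a comeager set. Any comeager subset of $\cP(\om)$ contains the pieces of a partition of $\om$ into two sets, and also those of a partition into three sets. So $2c=1=3c$, a contradiction.
\end{proof}

A normed space is \emph{B-convex} if for each $\theta>0$ there is a bound on the lengths of the finite systems in its unit ball that satisfy~\eqref{lone}. For such a space the family $\cH$ above is dependent modulo $\cF_0$, and Theorem~\ref{dependent} can replace Theorem~\ref{dichotomy}.

\begin{cor}$(\ZF+\ADC)$
The closed unit ball of the dual of a B-convex space is weak$^*$ compact.
\end{cor}

For the extension of functionals, convexity allows us to dispense with uniform bounds. The averaging step below adapts a classical way of finding $\ell_1$ (Hagler and Johnson~\cite{HJ}; see also Ghoussoub et al~\cite{GGMS}). Morillon~\cite{M1} uses $\ADC$ in a similar way to stabilize a numerical quantity.

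\begin{thm}$(\ZF+\ADC)$\label{hbdc}
Let $W_k$, $k\in\om$, be nonempty bounded subsets of a normed space $E$ whose union spans a dense subspace. If no $W_k$ contains an $\ell_1$-system indexed by $\om$, then $E$ satisfies the Hahn--Banach Theorem. In particular, this holds for every Banach space that contains no isomorphic copy of $\ell_1$.
\end{thm}

\begin{proof}
We may assume $p(x)\le\|x\|$. After replacing $p(x)$ by $\inf_{y\in E_0}(p(x+y)-f_0(y))$, it suffices to find a linear functional below $p$.

Let $Q$ be the set of sublinear functionals $q\le p$. They satisfy $q(x)\ge-p(-x)$, so $Q$ is closed under infima of decreasing sequences. It is also closed under finite averages. For $q\in Q$ put
$$J_q(x)=[-q(-x),\,q(x)],\qquad w_q(x)=q(x)+q(-x),\qquad\delta_k(q)=\sup_{x\in W_k}w_q(x).$$
The interval $J_q(x)$ is nonempty and shrinks as $q$ decreases. Its length $w_q$ is a continuous seminorm. If $c\in J_q(x)$, then
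\begin{equation}\label{onestep}
q'(y)=\inf_{t\in\bbR}\bigl(q(y+tx)-tc\bigr)
\end{equation}
defines $q'\in Q$ with $q'\le q$ and $J_{q'}(x)=\{c\}$.

Let $k(n)$ take each value in $\om$ infinitely often. By $\ADC$ there is a decreasing sequence $p_n\in Q$ with
$$\delta_{k(n)}(p_{n+1})\le\inf\{\delta_{k(n)}(q')\mid q'\in Q,\ q'\le p_n\}+2^{-n}.$$
Its infimum $q$ satisfies $\delta_k(q')=\delta_k(q)$ for all $k$ and all $q'\le q$ in $Q$.

Suppose that $\delta=\delta_k(q)>0$, and let $\theta=\delta/4$. We construct $x_n\in W_k$, $c_n\in\bbR$ and $q_\rho\in Q$ for $\rho\in2^{<\om}$, with $q_\emptyset=q$, so that for $\rho\in2^n$ and $i<2$
$$q_{\rho i}\le q_\rho\quad\text{and}\quad J_{q_{\rho i}}(x_n)=\{c_n+(-1)^i\theta\}.$$

Let $\bar q$ be the average of the $q_\rho$, $\rho\in2^n$. As $\bar q\le q$, there is $x_n\in W_k$ with $w_{\bar q}(x_n)>\delta-2^{-n}\theta$. Each of the $2^n$ numbers $w_{q_\rho}(x_n)$ is at most $\delta$, so each of them exceeds $\delta-\theta$. Put $a=-q(-x_n)$. The intervals $J_{q_\rho}(x_n)$ lie in $[a,a+4\theta]$ and are longer than $3\theta$, so they all contain $[a+\theta,a+3\theta]$. Let $c_n=a+2\theta$ and use~\eqref{onestep} to define the $q_{\rho i}$. By $\ADC$ the construction can be continued for all $n$.

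Given scalars $\lambda_j$, $j<n$, choose $\rho\in2^n$ with $(-1)^{\rho(j)}\lambda_j=|\lambda_j|$. Then
$$\Bigl\|\sum\lambda_jx_j\Bigr\|\ge-q_\rho\Bigl(-\sum\lambda_jx_j\Bigr)\ge-\sum q_\rho(-\lambda_jx_j)=\sum\lambda_jc_j+\theta\sum|\lambda_j|.$$
Adding the same inequality for the scalars $-\lambda_j$ gives~\eqref{lone}, contrary to the hypothesis on $W_k$.

Hence $\delta_k(q)=0$ for all $k$. The continuous seminorm $w_q$ vanishes on a dense subspace, and so everywhere. This means that $q$ is linear.
\end{proof}


\section{Conservativity}\label{conservativity}

It remains to pass from filters to shadows.

\begin{prop}\label{models}
Let $\cM=(M,\in^{\cM})$ be a countable model of $\ZF+\ADC$.
\begin{enumerate}
\item $\cM$ is the standard universe of a model of $\SCOTI$ in which $\Sh(\cH)$ holds for all standard $\cH$ with the limit property.
\item $\cM$ is the standard universe of a model of $\SCOTS$ in which $\Sh(\cH)$ holds for all standard $\cH$ with the sequential limit property.
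\end{enumerate}
\end{prop}

The construction for (1) is a variant of the extended ultrapowers of Spector~\cite{Sp} and Hrbacek and Katz~\cite{HK}; the latter obtain Idealization for formulas with standard parameters. Our conditions carry arbitrary filters, so that a single condition can determine an entire shadow.

\subsection{Forcing}
Here we argue in $\ZF+\ADC$.

A \emph{condition} is a triple $p=\la D_p,X_p,\cF_p\ra$, where $D_p\subseteq\om_1$ is at most countable, $X_p$ is a nonempty set of functions with domain $D_p$, and $\cF_p$ is a filter over $X_p$. We let $q\le p$ if $D_q\supseteq D_p$ and
$$\{x\in X_q\mid x\uhr D_p\in Y\}\in\cF_q\quad\text{for every }Y\in\cF_p.$$
Each $\xi<\om_1$ provides a name $\dot\xi$. For an $\in$--formula $\phi$ with parameters and $\xi_1,\ldots,\xi_n\in D_p$, we write
$$p\rhd\phi(\dot\xi_1,\ldots,\dot\xi_n)\quad\text{iff}\quad\{x\in X_p\mid\phi(x(\xi_1),\ldots,x(\xi_n))\}\in\cF_p.$$
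This relation is preserved by extensions of $p$. If it fails, then adjoining the complementary set to $\cF_p$ gives $q\le p$ with $q\rhd\neg\phi$.

\begin{lem}\label{forcing}\hfill
\begin{enumerate}
\item Let $A$ be a set and suppose that $p\rhd\exists y\,\forall z\in a\,\phi(z,y,\dot\xi_1,\ldots,\dot\xi_n)$ for all finite $a\subseteq A$. For every $\eta\in\om_1\setminus D_p$ there is $q\le p$ with $\eta\in D_q$ and $q\rhd\phi(z,\dot\eta,\dot\xi_1,\ldots,\dot\xi_n)$ for all $z\in A$.
\item Every decreasing sequence $\la p_n\mid n\in\om\ra$ has a lower bound.
\item If $D_p\cap D_q=\emptyset$, then $p$ and $q$ are compatible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Collection there is a nonempty set $Z$ that contains a witness $y$ for every pair $\la x,a\ra$, $x\in X_p$, that has one. Let $X_q$ consist of all extensions of members of $X_p$ by a value in $Z$ at $\eta$. Take the preimages of the members of $\cF_p$ and, for $z\in A$, the sets
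$$\{x\in X_q\mid\phi(z,x(\eta),x(\xi_1),\ldots,x(\xi_n))\}.$$
By hypothesis they have the finite intersection property. Let them generate $\cF_q$.

(2) Let $D=\bigcup_nD_{p_n}$, and let $Z\ne\emptyset$ contain all values of the functions in $\bigcup_nX_{p_n}$. The sets $\{x\in Z^D\mid x\uhr D_{p_n}\in Y\}$, for $n\in\om$ and $Y\in\cF_{p_n}$, are nonempty and downward directed. They generate the filter of a lower bound.

(3) Use the product filter over $X_p\times X_q$.
\end{proof}

With $A$ a singleton, (1) supplies witnesses for existential formulas. In particular, any new coordinate can be given a prescribed constant value.

The forcing relation for $\st$--$\in$--formulas is defined by the usual recursion, with quantifiers ranging over the names $\dot\xi$. A condition $p$ forces an atomic $\in$--formula $\phi$ if the conditions $q\rhd\phi$ are dense below $p$. It forces $\st(\dot\xi)$ if the conditions $q$ with $\exists m\,(q\rhd\dot\xi=m)$ are dense below $p$. Parameters from the ground universe count as standard. Although the conditions form a proper class, forcing is definable for each fixed formula.

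\subsection{A model of $\SCOTI$}
Let $\Gamma$ be a filter of conditions of $\cM$ that meets all dense classes definable in $\cM$ with parameters. Let $\cN$ consist of the names $\dot\xi$, $\xi\in\om_1^{\cM}$. An atomic $\in$--formula $\phi$ holds in $\cN$ if $p\rhd\phi$ for some $p\in\Gamma$, and names that are equal in this sense are identified. Induction on $\in$--formulas, with Lemma~\ref{forcing}(1) at the existential step, gives
$$\cN\vDash\phi(\dot\xi_1,\ldots,\dot\xi_n)\quad\text{iff}\quad\exists p\in\Gamma\;\bigl(p\rhd\phi(\dot\xi_1,\ldots,\dot\xi_n)\bigr).$$

Identify $m\in M$ with any $\dot\xi$ such that $p\rhd\dot\xi=m$ for some $p\in\Gamma$, and call these elements standard. Then $\cM\prec\cN$, so $\ZF$ and Transfer hold. Boundedness holds because each $X_p$ is a set. The usual induction shows that an $\st$--$\in$--formula is true in $\cN$ iff a member of $\Gamma$ forces it.

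\medskip
\emph{Idealization.} Suppose that $p\in\Gamma$ forces the left side of $\BI$, and that $D_p$ contains the indices of its parameters. For each finite $a\subseteq A$ in $\cM$ we have $p\rhd\exists y\,\forall z\in a\,\phi$, since otherwise some extension of $p$ would force the negation. By Lemma~\ref{forcing}(1), conditions that provide a witness for the right side are dense below $p$. The other implication holds because the elements of standard finite sets are standard: a filter concentrated on a finite set extends to a principal ultrafilter. Nontriviality follows from $\BI$.

\medskip
\emph{The schema $\SN$.} Permutations of $\om_1$ act on conditions and preserve the forcing of sentences whose parameters are standard. Given $p$ and $q$, some permutation moves $D_p$ off $D_q$. By Lemma~\ref{forcing}(3), all conditions therefore decide such a sentence in the same way. Separation in $\cM$ gives the required standard set.

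\medskip
\emph{The schemata $\SC$ and $\DC$.} By Reflection, $\ADC$ applies in $\cM$ to definable relations on classes. With Lemma~\ref{forcing}(2), this shows that the conditions deciding $\Phi(n)$ for all $n\in\om$ are dense. Hence $\SC$ holds.

Suppose that $p_0$ forces $\forall x\,\exists y\,\Phi(x,y)$ and that $\xi_0\in D_{p_0}$. In $\cM$ choose decreasing conditions $p_n$ and $\xi_n\in D_{p_n}$ such that $p_{n+1}\Vdash\Phi(\dot\xi_n,\dot\xi_{n+1})$. Take a lower bound, and add a coordinate $\eta$ by setting $x(\eta)=\la x(\xi_n)\mid n\in\om\ra$. The resulting condition forces $\dot\eta$ to be a sequence as required by $\DC$, with initial term $\dot\xi_0$. By genericity, $\DC$ holds.

\medskip
\emph{Shadows.} Let $\cH$ be a family on $X$ with the limit property in $\cM$, and let $p\rhd\dot\xi\in X$. In $\cM$, extend the filter $\{Y\subseteq X\mid p\rhd\dot\xi\in Y\}$ to a filter $\cG$ along which $\cH$ converges, and let $\sigma(h)=\lim_{\cG}h$.

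For $Z\in\cF_p$ the set $X\cap\{x(\xi)\mid x\in Z\}$ belongs to $\cG$. So the sets $\{x\in X_p\mid x(\xi)\in Y\}$, $Y\in\cG$, can all be adjoined to $\cF_p$. This gives $q\le p$ with
$$q\rhd|h(\dot\xi)-\sigma(h)|<\ep\qquad\text{for all }h\in\cH\text{ and }\ep>0.$$
By genericity, $\Sh(\cH)$ holds in $\cN$. This proves Proposition~\ref{models}(1).

\subsection{A model of $\SCOTS$}\label{levels}
Let $U$ be an ultrafilter generic over $\cM$ for the forcing with infinite subsets of $\om$. Hrbacek~\cite[Subsections 7.1--7.3]{H} proves that the iterated ultrapower $\cM_\infty$ of $\cM$ by $U$ is a model of $\SCOTS$ with standard universe $\cM$. Its elements are represented by functions in $M$ on finite powers of $\om$, and \L o\'s's Theorem holds for the tensor powers $\otimes^nU$. The construction takes place in $(M[U],\in,M)$, where Separation holds for formulas that mention $M$. We argue in that structure.

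Let $\cH$ be a family on $X$ with the sequential limit property in $\cM$, and let $K=K(\cH)^{\cM}$. We show by induction on $n$ that every $F:\om^n\to K$ in $M$ converges along $\otimes^nU$ to a point of $K$.

This is trivial for $n=0$. Let $F:\om^{n+1}\to K$ be in $M$. By $\ADC$ and diagonalization in $\cM$, every infinite subset of $\om$ has an infinite subset $A$ such that
$$F'(\mathbf{i})=\lim_{j\in A}F(\mathbf{i},j)$$
exists for all $\mathbf{i}\in\om^n$. By genericity some such $A$ is in $U$. The function $F'$ belongs to $M$, so it converges along $\otimes^nU$ to some $\sigma\in K$. As $\otimes^{n+1}U=(\otimes^nU)\otimes U$, the function $F$ also converges to $\sigma$.

Now let $x\in X$ in $\cM_\infty$ be represented by $f:\om^n\to X$. The limit $\sigma$ of $e\circ f$ is standard. By \L o\'s's Theorem, $h(x)\simeq\sigma(h)$ for every standard $h\in\cH$. This proves Proposition~\ref{models}(2).

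\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{conservative}]
Both theories contain $\SCOT$, and so they prove $\ZF+\ADC$. Suppose that an $\in$--sentence is not provable in $\ZF+\ADC$. It fails in some countable model $\cM$ of that theory. By Corollary~\ref{cordep}, the two models provided by Proposition~\ref{models} satisfy $\Sh(\cH)$ for all standard $\sigma$-dependent $\cH$. By Transfer, the sentence fails in both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}(2)]
By (S4) and Corollary~\ref{corsol}, the hypothesis gives a countable model of $\ZF+\ADC$ in which all sets of reals are Lebesgue measurable and have the Baire property, and every narrow family has both limit properties. Apply Proposition~\ref{models} and Transfer.
\end{proof}

\medskip
\textbf{Final Remarks.}
For narrow families in general we prove consistency, not conservativity. We do not know whether $\ZF+\ADC$ proves the limit property for every family without infinite independent sequences; Theorem~\ref{hbdc} is the linear analogue of this statement. We treat Idealization and multiple levels of standardness in separate theories, and make no claim about their union. Our base theory is $\ZF+\ADC$ throughout, so these results do not decide the conjecture in~\cite{H} about conservativity of $\mathbf{SPOTS}$ over $\ZF$.


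\end{document}
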